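# Fitting Ultrametrics Within a Factor Below Two in a Single Pass

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a distance function $D:\binom V2\to\mathbb R_{>0}$ on $n$ points, the $\ell_0$ fitting problem asks for an ultrametric, or a tree metric, that differs from $D$ on as few pairs as possible. Carmel, Das, Kipouridis and Pipis gave semi-streaming $O(1)$-approximations with unspecified constants, using one pass for ultrametrics and two passes for tree metrics. With no restriction on memory, the best known polynomial-time factors are $5$ and $30$. We improve all four results.

- For ultrametrics, we give a single-pass, polynomial-time, $\tilde O(n)$-space $1.97$-approximation.
- For tree metrics, we give a $5.91$-approximation with the same resources, so the second pass is not needed.
- Both algorithms are linear sketches, and therefore allow distances to be updated during the stream.

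The main ingredient is an exchange lemma for pairs of ultrametrics. It lets us analyze a local search whose moves graft a new subtree onto the current hierarchy.

## 1 Introduction

A hierarchical clustering organizes a set of objects into nested groups. Recording the level at which two objects first share a group gives an ultrametric, and allowing the objects to lie at different depths of the tree gives a tree metric. Numerical taxonomy asks for the metric of either kind that best explains a table of measured distances. When most measurements are exact and a few are arbitrary, the natural objective is the number of entries that must be changed, known as the $\ell_0$ objective.

The table has quadratic size, while the tree has linear size. This motivates the semi-streaming model, where the entries are read in an arbitrary order using $\tilde O(n)$ memory. Carmel, Das, Kipouridis and Pipis [CDKP25] began the study of fitting problems in this model. Their main theorem is a single-pass polynomial-time $O(1)$-approximation for ultrametrics under $\ell_0$, with a constant that is not made explicit.

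The case of two distinct distances is Correlation Clustering, where a single pass suffices for a factor below $2$ [CLP+24]. In this paper we reach a factor below $2$ for any number of distinct distances. To our knowledge, this was open even for algorithms that store the whole input.

### 1.1 Other Related Works

**Ultrametrics and tree metrics.** Cohen-Addad, Fan, Lee and de Mesmay [CFLM22] gave the first constant factor for $\ell_0$ ultrametric fitting. Charikar and Gao [CG24] obtained the factor $5$ by LP rounding, and An, Kao, Lee and Lee [AKLL25] matched it deterministically. Building on [ABF+99], Kipouridis [Kip23] turned any factor $\rho$ for ultrametrics into $6\rho$ for tree metrics. The resulting factors $5$ and $30$ are the best ones listed in the December 2026 paper [BDMN26]. Both problems are APX-hard [CFLM22, Kip23].

**Correlation Clustering.** Linear sketches give a $(1+\varepsilon)$-approximation in exponential time [ACG+21]. Assadi, Khanna and Putterman [AKP25] showed that sketches can also match the factor of any polynomial-time algorithm. The closest precedent for our method is the work of Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang [CLP+24]. Their local search inserts one cluster at a time, and they go below $2$ by rerunning it with larger weights on the pairs that earlier solutions cut. We take both ideas from them.

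### 1.2 Our Contributions

**Problem:** $\ell_0$ Best-Fit Ultrametrics/Tree-Metrics

**Input:** A set $V$ and a distance matrix $D$ on $V$.

**Desired Output:** An ultrametric (resp. tree metric) $T$ on $V$ minimizing $\|T-D\|_0=|\{uv:T(uv)\ne D(uv)\}|$.

Our results hold in turnstile streams, and the space bounds include the computation performed after the stream.

**Theorem 1.** *$\ell_0$ Best-Fit Ultrametrics can be $1.97$-approximated w.h.p. in one pass, polynomial time and $\tilde O(n)$ space.*

For tree metrics, [CDKP25] obtains an $O(1)$-approximation in two passes. We improve both the factor and the number of passes.

**Theorem 2.** *$\ell_0$ Best-Fit Tree-Metrics can be $5.91$-approximated w.h.p. in one pass, polynomial time and $\tilde O(n)$ space.*

Randomness is used only to save space, which gives the following.

**Corollary 3.** *In the RAM model, the two problems have deterministic polynomial-time approximations with factors $1.97$ and $5.91$.*

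The exponent in our running time is a very large constant, so the algorithm of [CDKP25] remains much faster. We make no claims about the $\ell_1$ and $\ell_\infty$ objectives studied there.

### 1.3 Technique Overview

#### 1.3.1 Why previous approaches do not suffice

The algorithms of [CFLM22, CDKP25] compete with a solution in which every cluster that is not almost a clique has been dissolved. That step already loses a large constant. The LP algorithms use at least quadratic space.

The local search of [CLP+24] is analyzed by inserting each optimal cluster into the current solution. Since the clusters are disjoint, each pair is affected at most twice. In a hierarchy the clusters are nested, and a vertex may lie in $n-1$ of them.

#### 1.3.2 Our techniques

**An exchange lemma.** Our move, a *graft*, removes a set $C$, builds an ultrametric on it, and attaches it to the current tree. To compare the current tree with an optimal one, we choose a set of anchor vertices on which they agree. The optimal subtrees that contain no anchor give grafts on disjoint sets. With too many anchors these grafts interfere with each other, and with too few they are too large to be found accurately. We choose anchors that avoid both problems.

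**Sketching the residual.** Given a reference solution $T_0$, linearity provides a sketch of $D-T_0$. From it we recover a sample of the errors of $T_0$, which estimates the cost of all ultrametrics at once. We also recover the full rows of sampled vertices that have few errors. These rows suffice to find a graft on $k$ vertices up to a small multiple of $k^2$.

**Going below two.** If three reweighted runs all cost nearly twice the optimum, then their error sets and the optimal one are nearly disjoint. Every violated triangle meets all four sets, so the small overlap meets every violated triangle. A completion lemma in the style of Tan and Teske [TT26] then produces a solution better than the optimum, a contradiction.

## 2 Preliminaries

As in [CDKP25], distances have $O(\log n)$ bits. We take them to be integers in $\{1,\dots,M-1\}$ with $M=n^{O(1)}$, and set $D(uu)=0$. A turnstile stream consists of polynomially many updates, each adding a polynomially bounded integer to one entry, and $D$ is the final matrix. All accuracy parameters are constants. We assume that $n$ is sufficiently large, since otherwise the input can be stored and solved exactly. For a solution $T$, let $E(T)=\{uv:T(uv)\ne D(uv)\}$.

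**Ultrametrics.** Unless stated otherwise, ultrametrics take values in $[M]=\{1,\dots,M\}$ on distinct points. We use the strong triangle inequality in the form
$$T(xu)\le h\quad\Longrightarrow\quad \max\{h,T(xv)\}=\max\{h,T(uv)\}\ \text{ for all }v. \tag{1}$$
Every ultrametric has a *leaf order* in which all balls are intervals. This order and the distances between consecutive points determine it, so there are $2^{O(k\log n)}$ ultrametrics on $k\le n$ points. We store an ultrametric as a minimum spanning tree, where $T(uv)$ is the heaviest weight on the $u$–$v$ path. Prim's algorithm builds this tree from distance queries in $\tilde O(n)$ space.

**Fact 4.** *Let $L\ne\emptyset$ be a set of points of an ultrametric $T$. Let $z(u)$ be the point of $L$ nearest to $u$, with ties broken by a fixed order, and let $t(u)=T(u\,z(u))$. If $T(uv)\ge t(u)$, then*
$$T(uv)=\max\{t(u),\,t(v),\,T(z(u)z(v))\}. \tag{2}$$

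*Proof.* The ball of radius $T(uv)$ around $u$ contains $v$ and $z(u)$, and hence also $z(v)$. So the right side is at most $T(uv)$. The reverse bound is the strong triangle inequality. ∎

**Constraints.** For use in Section 4, we solve the constrained problem of [ABF+99]. We are given integers $H<M$ and $f(v)\in[H]$ for $v\in V$. An ultrametric $T$ is *feasible* if $\max\{f(u),f(v)\}\le T(uv)\le H$ for all $u\neq v$. Let $I$ be the set of pairs for which $D(uv)$ lies outside this range. Every feasible $T$ has $I\subseteq E(T)$.

To *clamp* an ultrametric, replace $T(uv)$ by $\min\{H,\max\{T(uv),f(u),f(v)\}\}$. The result is a feasible ultrametric whose errors lie in $E(T)\cup I$. Rounding real distances up to integers preserves feasibility and creates no errors. Thus the unconstrained problem is the case $f\equiv1$, $H=M-1$.

Throughout Section 3, $T^*$ is a fixed optimal feasible ultrametric, $E^*=E(T^*)$ and $\mathrm{OPT}=|E^*|$.

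**Weights.** A *weight rule* is a function $\omega(uv,d)\in\{0,1,\frac43,2\}$ computable in polynomial time and $\tilde O(n)$ space. It defines
$$w(uv)=\omega(uv,D(uv)),\qquad c_{uv}(y)=w(uv)\,[y\ne D(uv)],\qquad \mathrm{cost}(T)=\sum_{uv}c_{uv}(T(uv)),$$
where $[\cdot]$ denotes the indicator of a condition.

**Definition 2.1 (graft).** A *graft* on $T$ is a tuple $\mu=(C,U,x,h)$, where $\emptyset\ne C\subseteq V$, $x\in V$, $h\in[M]$, and $U$ is an ultrametric on $C$ with values at most $h$. Put $a(v)=\max\{h,T(xv)\}$. The result $T^\mu$ equals $U$ inside $C$, equals $T$ inside $V\setminus C$, and has $T^\mu(uv)=a(v)$ for $u\in C$, $v\notin C$. A family of grafts is *disjoint* if their sets $C$ are disjoint.

The result $T^\mu$ is an ultrametric. Indeed, a triple with one point in $C$ has distances $a(v),a(v'),T(vv')$, which inherit the strong triangle inequality from $x,v,v'$. A triple with two points in $C$ has distances $a(v),a(v)$ and $U(uu')\le h\le a(v)$.

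Let $\mathrm{gain}(\mu)=\mathrm{cost}(T)-\mathrm{cost}(T^\mu)$. For fixed $x,h$, let $\lambda(v)$ be the gain of the graft with $C=\{v\}$. Comparing the two sides pair by pair gives
$$\mathrm{gain}(\mu)=\sum_{v\in C}\lambda(v)+Q(\mu),\qquad Q(\mu)=\sum_{uv\subseteq C}q(uv), \tag{3}$$
where $q(uv)=c_{uv}(a(u))+c_{uv}(a(v))-c_{uv}(T(uv))-c_{uv}(U(uv))$. Writing $d=D(uv)$, we have
$$q(uv)=w(uv)\big([U(uv)=d]+[T(uv)=d]-[a(u)=d]-[a(v)=d]\big)\le4. \tag{4}$$

**Sketching tools.** The first tool is standard. It is obtained from $2b$ power sums modulo a large prime, Reed–Solomon syndrome decoding, and a random fingerprint.

**Fact 5 (sparse recovery).** *Consider integer vectors with polynomially bounded dimension and entries. For every budget $b$ there is a linear sketch, maintained and decoded in polynomial time and $b\cdot\mathrm{polylog}\,n$ space, that w.h.p. returns the vector if it has at most $b$ nonzero entries and reports failure otherwise.*

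**Fact 6 ([BR94, Lemma 2.3]).** *Let $r\ge4$ be even, and let $X$ be a sum of $r$-wise independent variables in $[0,1]$. For $A>0$, $\Pr[|X-\mathbb EX|\ge A]\le8\big((r\,\mathbb EX+r^2)/A^2\big)^{r/2}$.*

Suppose $R$ contains each pair with probability $p$, $r$-wise independently. Let $\varphi$ be a function on pairs with $|\varphi|=O(1)$ and at most $N$ nonzero values. Apply Fact 6 to its rescaled positive and negative parts. With probability at least $1-2^{4-r}$,
$$\Big|\frac1p\sum_{uv\in R}\varphi(uv)-\sum_{uv}\varphi(uv)\Big|=O\big(\sqrt{Nr/p}+r/p\big). \tag{5}$$

## 3 $\ell_0$ Ultrametrics

This section proves Theorem 1. Section 3.1 describes what is stored during the stream. Section 3.2 shows that improving grafts exist and can be found from the stored data. Section 3.3 assembles the algorithm.

We use constants $\varepsilon\le1/10$, $\eta=\varepsilon^2$, and $\theta$ sufficiently small in terms of $\varepsilon$. All three have integer reciprocals. Let $\Lambda=\lceil\log_2 n\rceil$.

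### 3.1 Construction of Sketches

One copy of our sketch has two parts.

1. **Pair samples.** For $j=0,\dots,\Lambda$, a set $R_j$ contains each pair with probability $2^{-j}$. The choices are $2n\Lambda^2$-wise independent and are specified by a random polynomial. We keep a sparse-recovery sketch of $D$ restricted to $R_j$, with budget $b=n\Lambda^4$.
2. **Row samples.** For each power of two $\kappa\le n$, let $Z_\kappa$ be a sequence of $\lceil n\Lambda^2/\kappa\rceil$ independent uniform vertices. For each of them, we keep a sparse-recovery sketch of its row of $D$, with budget $\kappa\Lambda$.

The sketch is linear and takes $\tilde O(n)$ space, including its random bits.

**Decoding.** Fix an ultrametric $T_0$ and a weight rule, both independent of this copy. Let $E_0=E(T_0)$, and let $e(v)$ be the degree of $v$ in $E_0$. Subtracting $T_0$ turns every stored sketch into a sketch of $D-T_0$. From now on we assume that no sparse recovery errs.

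Let $p=2^{-j}$ be the largest rate at which recovery succeeds, and let $R=R_j$. We learn $R\cap E_0$ and the values of $D$ on it. Let $\hat e(v)$ be $1/p$ times the degree of $v$ in $R\cap E_0$. Put $k_0=1$ if $p=1$, and $k_0=\Lambda^3/p$ otherwise. A vertex is *known* if its row is recovered from some row sample.

Let $c^0_{uv}(y)=\omega(uv,T_0(uv))\,[y\ne T_0(uv)]$. This equals $c_{uv}(y)$ unless $uv\in E_0$. We can therefore evaluate
$$\hat c_{uv}=c^0_{uv}+\frac{[uv\in R]}{p}\,(c_{uv}-c^0_{uv}).$$
Define $\widehat{\mathrm{cost}}$, $\widehat{\mathrm{gain}}$, $\hat\lambda$ and $\hat Q$ with $\hat c$ in place of $c$. Identity (3) holds for them as well.

**Lemma 7.** *W.h.p., $p$ exists and all of the following hold.*

*(a) $n(k_0-1)\le o(1)|E_0|$ and $|R\cap E_0|/p=(1\pm o(1))|E_0|$.*

*(b) For every ultrametric $T$, $|\widehat{\mathrm{cost}}(T)-\mathrm{cost}(T)|\le o(1)|E_0|$. For every disjoint family of grafts on $T$, $|\sum_\mu\widehat{\mathrm{gain}}(\mu)-\sum_\mu\mathrm{gain}(\mu)|\le o(1)|E_0|$.*

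*(c) For every $T$, every integer $k\in[k_0,n]$ and every graft $\mu$ with $|C|\le k$, $|\hat Q(\mu)-Q(\mu)|\le\eta k^2$.*

*(d) For every $v$, $\hat e(v)\le2e(v)+k_0$ and $e(v)\le2\hat e(v)+k_0$.*

*Proof.* By (5) with $r=2n\Lambda^2$, recovery succeeds for every $j$ with $2^{-j}|E_0|\le b/2$. This includes $j=\Lambda$. Hence $p$ exists, and either $p=1$ or $p|E_0|\ge b/4$. If $p=1$, all estimates are exact. By a union bound over $j$, it remains to treat a fixed rate $p<1$ with $p|E_0|\ge b/4$. In this case $nk_0\le4|E_0|/\Lambda$.

Note that $\hat c_{uv}-c_{uv}=([uv\in R]/p-1)(c_{uv}-c^0_{uv})$. So each estimation error in (a) and (b) has the form (5), with $\varphi$ supported on $E_0$. The function $\varphi$ is bounded because at most two grafts of a disjoint family touch any pair. There are $2^{O(n\log n)}$ choices of $T$ and of the family. Take $r=2n\Lambda^2$, so that $r/p=O(|E_0|/\Lambda^2)$, and apply a union bound.

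In (c), $\varphi$ has at most $k^2$ nonzero values. It is determined by $C$, $U$ and the restrictions of $T$ and $a$ to $C$, for which there are $2^{O(k\log n)}$ choices. Take $r=2k\Lambda^2$, so that $r/p\le2k^2/\Lambda$.

For (d), take $r=2\Lambda^2$. The error is at most $e(v)/2+O(\Lambda^2/p)\le(e(v)+k_0)/2$. ∎

We now condition on pair samples satisfying Lemma 7. For integers $k\in[k_0,n]$, let $V_k=\{v:\hat e(v)\le3k/\varepsilon\}$.

**Claim 8.** *Let $W\subseteq V_k$ with $|W|\ge\eta k$, let $\tau$ be a constant, and let $\mathcal G$ contain at least half of the tuples in $W^\tau$. If these are fixed independently of the row samples, then $\mathcal G$ contains a tuple of known vertices with probability $1-n^{-\omega(1)}$.*

*Proof.* Take $\kappa\in(k/2,k]$. By Lemma 7(d), every $v\in W$ has $e(v)\le7k/\varepsilon\le\kappa\Lambda$. So all entries of $Z_\kappa$ that lie in $W$ are known. By a Chernoff bound there are at least $\eta\Lambda^2/2$ such entries, except with probability $n^{-\omega(1)}$. Given their number, they are independent and uniform in $W$. Cut them into blocks of length $\tau$. Each block lies in $\mathcal G$ independently with probability at least $1/2$. ∎

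### 3.2 Structure of Improving Grafts

#### 3.2.1 The exchange lemma

**Lemma 9 (exchange).** *Let $T$ be an ultrametric and $\Delta=\{uv:T(uv)\ne T^*(uv)\}$. There is a disjoint family of grafts on $T$ such that:*

*(i) each graft has the form $(C,T^*|_C,x,h)$, where $C=\{v:T^*(uv)<h\}$ for some $u$;*

*(ii) $\sum|C|^2\le9|\Delta|/\varepsilon$;*

*(iii) $\sum\mathrm{gain}(\mu)\ge w(E(T)\setminus E^*)-2w(E^*\setminus E(T))-16\varepsilon|\Delta|$;*

*(iv) over all grafts, at most $4\varepsilon|\Delta|$ pairs $uv\subseteq C$ have both $D(uv)\ge h$ and $q(uv)>0$.*

*Proof.* Regard $\Delta$ as a graph, with degrees $\delta(v)$.

*Anchors.* Initially $L$ consists of the isolated vertices of $\Delta$. For $j=0,1,\dots$, scan $B_j=\{v:2^j\le\delta(v)<2^{j+1}\}$ in a fixed leaf order of $T^*$. *Skip* a vertex if it has a $\Delta$-neighbor in the current $L$. Add every $(2^j/\varepsilon)$-th unskipped vertex of $B_j$ to $L$ as it is reached.

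The final set $L$ is independent in $\Delta$, and
$$\sum_{z\in L}\delta(z)^2\le\sum_j\frac{\varepsilon|B_j|}{2^j}\,4^{j+1}\le4\varepsilon\sum_v\delta(v)=8\varepsilon|\Delta|. \tag{6}$$
Call a pair *linked* if its endpoints have a common $\Delta$-neighbor in $L$. By (6), at most $4\varepsilon|\Delta|$ pairs are linked.

*The family.* If $L=\emptyset$, use the single graft $(V,T^*,x,M)$ with any $x$. Then (i), (iii) and (iv) are immediate, and the proof of (ii) below applies unchanged.

Otherwise define $z(u)$ and $t(u)$ as in Fact 4, with respect to $T^*$. For $u\notin L$ let $C(u)=\{v:T^*(uv)<t(u)\}$. All members of $C(u)$ have the same $T^*$-distance to each anchor. So these sets partition $V\setminus L$, and $z$ and $t$ are constant on each of them. For each set, take the graft $(C(u),T^*|_{C(u)},z(u),t(u))$. This gives (i).

*Proof of (ii).* Each set $C$ is an interval of the leaf order that contains no anchor. So the number $n_j$ of unskipped vertices in $C\cap B_j$ is less than $2^j/\varepsilon$. Therefore
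$$\Big(\sum_jn_j\Big)^2\le2\sum_jn_j\sum_{i\le j}n_i\le\frac4\varepsilon\sum_jn_j2^j\le\frac4\varepsilon\sum_{v\in C}\delta(v).$$
Ordered pairs of unskipped vertices thus contribute at most $8|\Delta|/\varepsilon$ to $\sum|C|^2$.

Now let $u\in C$ be skipped, with $\Delta$-neighbor $z\in L$. Let $v\in C$ satisfy $uv\notin\Delta$, possibly with $v=u$. We claim that $vz\in\Delta$. Otherwise $T(vz)=T^*(vz)>T^*(uv)=T(uv)$. This forces $T(uz)=T(vz)=T^*(uz)$, a contradiction.

By (6), at most $(2+8\varepsilon)|\Delta|$ ordered pairs within the sets therefore start at a skipped vertex. In total, $\sum|C|^2\le(8/\varepsilon+4+16\varepsilon)|\Delta|\le9|\Delta|/\varepsilon$.

*Proof of (iii).* We first show that every unlinked pair $uv$ has the following property.

> $(*)$ If $uv\notin\Delta$, no graft changes its distance. If $uv\in\Delta$, some graft changes its distance to $T^*(uv)$.

This is clear if $u,v\in L$, or if $u$ and $v$ lie in the same set. So let $u\notin L$ and $v\notin C(u)$, and put $x=z(u)$. Then $T^*(uv)\ge t(u)=T^*(xu)$. The graft containing $u$ gives the pair the distance $\max\{t(u),T(xv)\}$. Applying (1) to $T^*$ and to $T$, respectively, this distance equals
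$$T^*(uv)\ \text{ if }xv\notin\Delta,\qquad\text{and}\qquad\max\{t(u),T(uv)\}\ \text{ if }xu\notin\Delta. \tag{7}$$
At least one case applies, since $uv$ is unlinked. If $uv\notin\Delta$, both expressions equal $T(uv)$. The same holds for the graft containing $v$, if there is one.

Suppose $uv\in\Delta$. If $v\in L$, then $xv\notin\Delta$ and we are done. Otherwise put $y=z(v)$. By (7) we are done if $xv\notin\Delta$ or $yu\notin\Delta$. In the remaining case $xu,yv\notin\Delta$ because $uv$ is unlinked, and $xy\notin\Delta$ because $L$ is independent. By symmetry assume $t(u)\ge t(v)$. Two applications of (1), followed by Fact 4, give
$$\max\{t(u),T(uv)\}=\max\{t(u),T(xy)\}=\max\{t(u),T^*(xy)\}=T^*(uv).$$
Together with (7), this proves $(*)$.

We now sum the gains pair by pair. At most two grafts touch each pair.

- A pair in $E(T)$ contributes a nonnegative amount to every graft. If it is also unlinked and outside $E^*$, it contributes at least $w(uv)$ by $(*)$.
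- A pair outside $E(T)$ contributes at least $-2w(uv)$. If it is also unlinked and outside $E^*$, it contributes $0$ by $(*)$.

Each linked pair thus causes a deficit of at most $4$, which proves (iii).

*Proof of (iv).* Let $uv\subseteq C$ be unlinked with $D(uv)\ge h$. Then $T^*(uv)\ne D(uv)$, so by (4), $q(uv)>0$ requires $T(uv)=D(uv)$. Without loss of generality $xu\notin\Delta$, so $T(xu)=h$. By (1), $a(v)=\max\{h,T(uv)\}=D(uv)$, and hence $q(uv)\le0$. ∎

#### 3.2.2 Computing grafts

By Lemma 9(ii), a graft on $k$ vertices needs to be found only up to an additive error $O(\eta k^2)$. We search for it inside a *window*
$$W(k,h,S)=\{v\in V_k: D(sv)<h\text{ for some }s\in S\},\qquad S\in V^{1/\eta}.$$
A window is *large* if it has at least $\eta k$ vertices. There are polynomially many windows, and they do not depend on the row samples. A window can be computed when the vertices of $S$ are known.

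**Lemma 10.** *There is a procedure $\mathrm{Candidates}(T,x,h,W)$ that lists grafts on $T$ in polynomial time and $\tilde O(n)$ space, and w.h.p. has the following property. For every large window $W$, every $T$, and every graft $\mu=(C,U,x,h)$ with $C\subseteq W$, the list contains a graft $\mu'=(C',U',x,h)$ with*
$$|C'|=|C|,\qquad\sum_{v\in C'}\hat\lambda(v)\ge\sum_{v\in C}\hat\lambda(v),\qquad Q(\mu')\ge Q(\mu)-O(\theta)|W|^2.$$
*The hidden constant is absolute.*

The guarantee holds for all $T$ simultaneously. This matters because the local search makes $T$ depend on the sketch.

The proof uses three claims. Let $m=|W|$.

**Claim 11.** *Given an ultrametric on at most $m$ points, we can compute a set $L$ of at most $1/\theta$ landmarks for which (2) fails on at most $\theta m^2$ ordered pairs.*

*Proof.* Let $m'$ be the number of points. The minimal balls of size at least $\theta m'$ are disjoint, and we take one point from each. By Fact 4, if (2) fails for $(u,v)$, then the ball of radius $T(uv)$ around $u$ has fewer than $\theta m'$ points. For fixed $u$, all such $v$ lie in the largest of these balls. ∎

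The next claim reduces the relevant distances at each vertex to a list of constant length. Labeling points by their relation to a sample is also the starting point of [CFG+24]. Given a tuple $S_1$, say that a value is *listed at $u$* if it equals $D(us)$ for some $s\in S_1$.

**Claim 12.** *Let $\alpha=\theta^3/4$ and $\tau_1=\alpha^{-3}$. At least half of the tuples $S_1\in W^{\tau_1}$ have the following property. For every function $g$ on $W$, at most $\theta^3m^2$ pairs $(u,v)\in W^2$ have $D(uv)=g(u)$ with $g(u)$ not listed at $u$.*

*Proof.* Fix $u$ and partition $W$ by the value of $D(u\,\cdot)$. At most $1/\alpha$ classes have size at least $\alpha m$. So the largest class missed by $S_1$ has expected size at most $\alpha m+m\alpha^{-1}(1-\alpha)^{\tau_1}\le2\alpha m$. Sum over $u$ and apply Markov's inequality. ∎

The last claim is a form of weak regularity [FK99], proved by the column-sampling argument of [FKV04]. We write $A(X,Y)=\sum_{u\in X,v\in Y}A(u,v)$.

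**Claim 13.** *Let $A:W^2\to[0,2]$, $\gamma>0$ and $\tau_2=\lceil(6/\gamma)^4\rceil$. At least half of the tuples $S_2\in W^{\tau_2}$ have the following property. If a permutation $\pi$ of $W$ preserves the vector $(A(u,z),A(z,u))_{z\in S_2}$ of every $u$, then $|A(X,Y)-A(\pi X,\pi Y)|\le\gamma m^2$ for all $X,Y\subseteq W$.*

*Proof.* Let $A_z$ be column $z$, and let $B=\frac m{\tau_2}\sum_{z\in S_2}A_zA_z^{\top}$. Then $\mathbb EB=AA^\top$ and $\mathbb E\|AA^\top-B\|_F^2\le16m^4/\tau_2$. So $\|AA^\top-B\|_F\le8m^2/\sqrt{\tau_2}$ with probability at least $3/4$.

The vector $\xi=\mathbf 1_X-\mathbf 1_{\pi X}$ is orthogonal to every sampled column. Hence
$$\|A^\top\xi\|^2=\xi^\top(AA^\top-B)\xi\le8m^3/\sqrt{\tau_2}.$$
By Cauchy–Schwarz, $|A(X,Y)-A(\pi X,Y)|\le3\tau_2^{-1/4}m^2$. With probability at least $3/4$, the same argument for rows gives the same bound on $|A(\pi X,Y)-A(\pi X,\pi Y)|$. ∎

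*Proof of Lemma 10.* Introduce a symbol $\bot$ with $D(u\bot)=0$. For $s,s'\in V\cup\{\bot\}$ and $y,y'\in\{0,\dots,M\}$, define a *basic matrix* with zero diagonal by
$$A(u,v)=w(uv)\,\big[D(uv)=\min\{y',\max\{D(us),D(vs'),y\}\}\big].$$
If $z$ is known, and each of $s,s'$ is known or is $\bot$, we can compute $A(u,z)$ and $A(z,u)$ for all $u$.

Let $\nu=(\tau_1+1)/\theta$ and $\gamma=\theta^3/\nu^2$. There are polynomially many basic matrices, and they depend neither on $T$ nor on the row samples. By Claim 8, w.h.p. every large window has a known tuple as in Claim 12, and a known tuple as in Claim 13 for each basic matrix.

*The procedure.* Apply Claim 11 to $T|_W$, obtaining functions $z$ and $t$. Sort $W$ by $t$ and cut it into at most $1/\theta$ consecutive blocks of size at most $\lceil\theta m\rceil$. Split the blocks according to $z$, giving at most $\theta^{-2}$ *cells*. For a cell $Y$ with landmark $z_Y$, let $X_Y$ be the union of all later blocks, and let
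$$g_Y(u)=\max\{t(u),T(z(u)z_Y)\}.$$
Then try all choices in the following steps.

1. Choose a known tuple $S_1\in W^{\tau_1}$. For a function $g$, let $\sigma_g(u)$ be the first $s\in S_1$ with $D(us)=g(u)$, or $\bot$ if there is none.
2. Choose an ultrametric $K$ on at most $1/\theta$ indices, and reset its diagonal to $1$. A *label* is a pair $(i,s)$ consisting of an index $i$ and an element $s\in S_1\cup\{\bot\}$. There are at most $\nu$ labels.
3. Consider the basic matrices with parameters $(s,\bot,0,M)$ for $s\in S_1$, and those with parameters $(s,s',K(i,i'),h)$ for labels $(i,s),(i',s')$. For each of them choose a known tuple in $W^{\tau_2}$.
4. The *color* of $u\in W$ consists of its vectors from Claim 13 for these matrices, its cell, $\sigma_a(u)$, and $\sigma_{g_Y}(u)$ for all cells $Y$. There are constantly many colors. Choose how many vertices of each color receive each label.
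5. In each color, take the required total number of vertices with the largest $\hat\lambda$, and hand out the labels in the chosen numbers. Let $C'$ be the set of labeled vertices. For distinct $u,v$ with labels $(i,s),(i',s')$, put
$$U'(uv)=\min\{h,\max\{D(us),D(vs'),K(i,i')\}\}. \tag{8}$$
List $(C',U',x,h)$.

Formula (8) always defines an ultrametric with values in $[h]$. The choices take $O(\log n)$ bits in total, which gives the time and space bounds.

*The right choices.* Take the tuples promised by Claims 12 and 13. Apply Claim 11 to $U$, obtaining $z_U$ and $t_U$, and let $K$ be the restriction of $U$ to its landmarks. Label each $u\in C$ by $(z_U(u),\sigma_{t_U}(u))$, and use the resulting counts in Step 4.

Then $|C'|=|C|$, and Step 5 ensures the inequality for $\hat\lambda$. Moreover, some color-preserving permutation $\pi$ of $W$ maps $C$ onto $C'$ and preserves labels.

For a function $\Phi$ on ordered pairs, let $N_\Phi(X,Y)$ be the total weight of the pairs $(u,v)\in X\times Y$ with $u\ne v$ and $D(uv)=\Phi(u,v)$. A function $g$ on vertices is read as $\Phi(u,v)=g(u)$. By (4),
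$$2Q(\mu)=N_U(C,C)+N_T(C,C)-2N_a(C,C),$$
and likewise for $\mu'$. We compare the three terms.

*The term $N_a$.* Let $g$ be $a$ or one of the functions $g_Y$, and let $X,X'\subseteq W$. Split $X$ according to $\sigma_g$, which $\pi$ preserves. The part with $\sigma_g=s\in S_1$ is counted by the basic matrix $(s,\bot,0,M)$. The part with $\sigma_g=\bot$ contributes between $0$ and $2\theta^3m^2$ by Claim 12. Hence
$$|N_g(X,X')-N_g(\pi X,\pi X')|\le(\tau_1\gamma+2\theta^3)m^2\le3\theta^3m^2. \tag{9}$$
In particular, this bounds the change in $N_a$.

*The term $N_T$.* If $u\in X_Y$, $v\in Y$ and (2) holds, then $T(uv)=g_Y(u)$. At most $\theta m^2$ ordered pairs violate (2), and at most $\theta m^2$ ordered pairs of distinct vertices share a block. So every $X\subseteq W$ satisfies
$$N_T(X,X)=2\sum_YN_{g_Y}(X\cap X_Y,\,X\cap Y)\pm O(\theta)m^2.$$
Since $\pi$ preserves cells, applying (9) to each cell gives $|N_T(C,C)-N_T(C',C')|=O(\theta)m^2$.

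*The term $N_U$.* Let $\tilde U$ be defined on $C$ by (8). Suppose that $U(uv)=D(uv)$ and that (2) holds for this pair in $U$. Formula (8) replaces unlisted values of $t_U$ by $0$, and truncates to the interval $[1,h]$, which contains $U(uv)$. So $\tilde U(uv)=D(uv)$, unless $D(uv)$ equals an unlisted $t_U(u)$ or an unlisted $t_U(v)$. By Claims 11 and 12,
$$N_{\tilde U}(C,C)\ge N_U(C,C)-O(\theta)m^2.$$
Finally, $N_{\tilde U}(C,C)$ is a sum of at most $\nu^2$ terms $A(X,X')$, where $X,X'$ are label classes and $A$ is their basic matrix. By Claim 13, $|N_{U'}(C',C')-N_{\tilde U}(C,C)|\le\nu^2\gamma m^2=\theta^3m^2$. ∎

### 3.3 Main Algorithm

**Algorithm 1:** $\mathrm{Improve}(T_0,\omega)$

1. Decode an unused copy of the sketch against $T_0$. Set $T\gets T_0$.
2. Enumerate all one-vertex grafts on $T$. Also enumerate $\mathrm{Candidates}(T,x,h,W(k,h,S))$ for all $x,h,k$ and all known tuples $S$.
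3. If one of these grafts $\mu$ has $\widehat{\mathrm{gain}}(\mu)>0$, set $T\gets T^\mu$ and go to Step 2.
4. Clamp $T$ and return it.

The value $\widehat{\mathrm{cost}}(T)$ is a polynomially bounded multiple of $1/3$, and it decreases in each iteration. So the algorithm runs in polynomial time. It handles one graft at a time and uses $\tilde O(n)$ space.

**Lemma 14.** *Let $T_0$ be feasible, and suppose that $w=0$ on $I$ and $w\ge1$ elsewhere. W.h.p. the output $T$ of Algorithm 1 satisfies*
$$w(E(T)\setminus E^*)\le2w(E^*\setminus E(T))+O(\varepsilon)(|E_0|+\mathrm{OPT}),$$
*where the hidden constant is absolute.*

*Proof.* Clamping creates no error of positive weight. It can only decrease the left side and increase the right side, so we consider $T$ just before Step 4. Let $\Gamma=|E_0|+\mathrm{OPT}$.

Since $\widehat{\mathrm{cost}}(T)\le\widehat{\mathrm{cost}}(T_0)$, Lemma 7(b) gives $\mathrm{cost}(T)\le3|E_0|$. As $I\subseteq E_0$, it follows that $|E(T)|\le4|E_0|$. Apply Lemma 9 to $T$. Then $|\Delta|\le4\Gamma$, and so
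$$\eta\sum|C|^2=O(\varepsilon)\Gamma. \tag{10}$$

*Cores.* Consider a graft $(C,T^*|_C,x,h)$ of this family, and let $k=|C|$. Let $e^*(v)$ be the degree of $v$ in $E^*$, and put
$$C_1=\{v\in C:e(v)+e^*(v)\le k/\varepsilon\}.$$
Call a pair $uv\subseteq C$ *short* if $D(uv)<h$. We define a *core* $C^\circ\subseteq C_1$. If $k<k_0$ or $|C_1|<\eta k$, the core is empty.

Otherwise $C_1\subseteq V_k$ by Lemma 7(d). Draw $S$ uniformly from $C_1^{1/\eta}$. A vertex of $C_1$ that lies in $d$ short pairs within $C_1$ is missing from $W(k,h,S)$ with probability at most $(1-d/k)^{1/\eta}$. Moreover, $d(1-d/k)^{1/\eta}\le\eta k/2$. By Markov's inequality, for at least half of the tuples $S$, at most $\eta k^2$ short pairs within $C_1$ have an endpoint outside the window.

By Lemma 9(i), the pair $(C,h)$ comes from a list of at most $nM$ possibilities determined by $T^*$ alone. So by Claim 8 and a union bound, w.h.p. one such tuple $S$ is known. Let $W=W(k,h,S)$. Put $C^\circ=C_1\cap W$ if this set has at least $\eta k$ vertices, and $C^\circ=\emptyset$ otherwise.

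Whenever $k\ge k_0$, at most $2\eta k^2$ short pairs within $C_1$ therefore fail to lie within $C^\circ$. If the core is nonempty, then $W$ is large. Also, if $s\in S$ and $D(sv)<h$, then $v\in C$ or $sv\in E^*$. Hence
$$|W|\le2k/(\varepsilon\eta). \tag{11}$$

*The trimmed family loses little.* Replace each graft by its restriction to $C^\circ$, if this is nonempty, together with one-vertex grafts for the vertices of $C\setminus C^\circ$. All of these keep the same $x$ and $h$. The new family is disjoint.

By (3), the total gain drops by the sum of $q(uv)$ over the pairs that lie within some $C$ but not within its core. Each term is at most $4$. Every pair with a positive term falls into one of four groups.

- Pairs in sets with $k<k_0$. There are at most $o(1)|E_0|$ of them, by Lemma 7(a).
- Pairs meeting $C\setminus C_1$. There are at most $\sum_v\varepsilon(e(v)+e^*(v))=2\varepsilon\Gamma$.
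- Other short pairs. There are $O(\varepsilon)\Gamma$, by (10).
- Pairs that are not short. There are at most $16\varepsilon\Gamma$, by Lemma 9(iv).

By Lemma 9(iii), the total gain of the trimmed family is therefore at least
$$w(E(T)\setminus E^*)-2w(E^*\setminus E(T))-O(\varepsilon)\Gamma. \tag{12}$$

*The trimmed family gains little.* Since the search has stopped, every one-vertex graft has $\widehat{\mathrm{gain}}\le0$. Let $\mu$ be the graft on a nonempty core, and let $\mu'$ be the candidate given by Lemma 10. By (11), we can choose $\theta$ so that the loss $O(\theta)|W|^2$ is at most $\eta k^2$. Using (3), and Lemma 7(c) for both grafts,
$$\widehat{\mathrm{gain}}(\mu)\le\widehat{\mathrm{gain}}(\mu')+3\eta k^2\le3\eta k^2.$$
By (10) and Lemma 7(b), the true total gain of the trimmed family is at most $O(\varepsilon)\Gamma$. Comparing with (12) finishes the proof. ∎

Iterating Lemma 14 already gives the factor $2+O(\varepsilon)$. To go below $2$ we need one more lemma, which is used only in the analysis. Call a triangle *violated* if its largest distance in $D$ is attained only once. The recursion in the following proof is the separation scheme of Tan and Teske [TT26, Section 5.1]. Their separation step has the constant $3$, and we give a direct argument with $5/2$.

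**Lemma 15.** *If a set $X$ of pairs contains a pair of every violated triangle, then some ultrametric $U$ has $|E(U)\setminus X|\le\frac52|X|$.*

*Proof.* Let $y$ be the largest distance of a pair outside $X$, or $1$ if there is no such pair. We construct $U$ with values at most $y$, by induction on $|V|$. The case of one point is trivial.

Let $G$ be the graph of pairs outside $X$ with distance less than $y$. It suffices to find a nontrivial cut in which the number of $G$-edges is at most $5/2$ times the number of $X$-pairs. Indeed, we then give every crossing pair the distance $y$ and recurse on both sides. The only crossing errors outside $X$ are the $G$-edges.

If $G$ is disconnected, cut off a component. Otherwise, observe that two vertices at $G$-distance exactly $2$ form a pair of $X$, since every violated triangle meets $X$. A pair outside $X$ with $D$-value $y$ thus has $G$-distance at least $3$. So $G$ contains a shortest path $v_1v_2v_3v_4$. Give its four indices the weights $3,2,2,3$.

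For a vertex $u$, let $J(u)=\{i:\mathrm{dist}_G(u,v_i)\le1\}$. This set cannot contain both $1$ and $4$. If it is nonempty, some index $i\notin J(u)$ is adjacent to a member of $J(u)$, and then $uv_i\in X$.

- If $|J(u)|\le2$, then $J(u)$ has weight at most $5$, and $i$ has weight at least $2$.
- If $|J(u)|=3$, then $J(u)$ has weight $7$, and $i$ has weight $3$.

Summing over $u$, the weighted sum of the $G$-degrees of the $v_i$ is at most $5/2$ times the weighted sum of their $X$-degrees. Hence cutting off one of the $v_i$ works. ∎

We now prove the main result in its constrained form. Theorem 1 is the case $f\equiv1$, $H=M-1$.

**Theorem 16.** *From $O(\log n)$ independent copies of the sketch, we can compute w.h.p. a feasible ultrametric with at most $1.969\cdot\mathrm{OPT}$ errors, together with a $(1\pm o(1))$-estimate of its number of errors. This takes polynomial time and $\tilde O(n)$ space. The constraints $f,H$ may be supplied after the stream, provided they are independent of the copies.*

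*Proof.* Choose $\varepsilon$ so that the additive term in Lemma 14 is at most $\varepsilon'(|E_0|+\mathrm{OPT})$, where $\varepsilon'=10^{-4}$. Every call below uses a new copy of the sketch, so its arguments are independent of that copy.

*A reference solution.* Start with the constant ultrametric $H$. Repeatedly replace the current solution by the output of $\mathrm{Improve}$, with weight $0$ on $I$ and $1$ elsewhere. By Lemma 14, a solution with $m_i$ errors is followed by one with
$$m_{i+1}\le(2+\varepsilon')\mathrm{OPT}+\varepsilon'm_i$$
errors. After $\Lambda$ rounds there are fewer than $3\,\mathrm{OPT}+1$ errors, hence at most $3\,\mathrm{OPT}$. Call this solution $T_0$.

*Three reweighted runs.* Let $(\beta_1,\beta_2,\beta_3)=(0,\frac13,1)$. For $j=1,2,3$, compute $T_j=\mathrm{Improve}(T_0,\omega_j)$ and put $E_j=E(T_j)$. Here $P_j=\bigcup_{1\le i<j}E_i$, and $\omega_j$ gives weight $0$ to $I$, weight $1+\beta_j$ to $P_j\setminus I$, and weight $1$ to all other pairs. This is a weight rule, because $D(uv)$ and the stored solutions determine whether $uv$ lies in $I$ or in $P_j$.

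Define
$$\zeta=(2+4\varepsilon')\mathrm{OPT}-\min_{1\le j\le3}|E_j|,\qquad a_j=|E_j\cap E^*|,\qquad b_j=|(E_j\cap P_j)\setminus E^*|.$$
Since $I\subseteq E_j\cap E^*$, Lemma 14 gives
$$|E_j|-a_j+\beta_jb_j\le2(\mathrm{OPT}-a_j)+2\beta_j|E^*\cap P_j|+4\varepsilon'\,\mathrm{OPT}.$$
For $j=1,2,3$, this yields
$$a_1\le\zeta,\qquad3a_2+b_2\le3\zeta+2a_1,\qquad a_3+b_3\le\zeta+2a_1+2a_2.$$

Let $X$ be the set of pairs that lie in at least two of $E^*,E_1,E_2,E_3$. Then
$$|X|\le a_1+a_2+b_2+a_3+b_3\le\zeta+3a_1+(3a_2+b_2)\le4\zeta+5a_1\le9\zeta.$$

Each of the four ultrametrics errs on one of the three pairs of any violated triangle. By the pigeonhole principle, $X$ meets every violated triangle. Also $I\subseteq X$. Clamping the ultrametric of Lemma 15 therefore gives a feasible solution with at most $\frac72|X|$ errors. Thus $\mathrm{OPT}\le\frac{63}2\zeta$, which means that
$$\min_{1\le j\le3}|E_j|\le\Big(2-\frac2{63}+4\varepsilon'\Big)\mathrm{OPT}\le1.9687\cdot\mathrm{OPT}.$$

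Finally, estimate each $|E_j|$ by Lemma 7(a), decoding a new copy against $T_j$. Return the solution with the smallest estimate. ∎

## 4 $\ell_0$ Tree Metrics

As in [Kip23], a tree metric maps $V$ to the nodes of an edge-weighted tree, and several points may share a node. We use the reduction to constrained ultrametrics from [ABF+99, Kip23], with random pivots as in [CDKP25].

Two things change. Theorem 16 handles the constraints directly, which avoids the factor $2$ lost in [Kip23]. In addition, linearity lets us apply the reduction after the stream, which saves a pass.

For a pivot $r\in V$, define
$$f_r(v)=2(M-D(rv)),\qquad H=2M,\qquad D_r(uv)=D(uv)+\tfrac12\big(f_r(u)+f_r(v)\big).$$
This is a constrained instance with $3M$ in place of $M$. Let $\mathrm{OPT}_r$ be its optimum, and let $\mathrm{OPT}_{\rm tree}$ be the optimum of the tree problem on $D$.

**Lemma 17 (after [ABF+99, Kip23, CDKP25]).** *A feasible ultrametric $U$ can be converted to a tree metric $T$ with $\|T-D\|_0=\|U-D_r\|_0$. For a uniformly random pivot $r$, $\mathbb E[\mathrm{OPT}_r]\le3\,\mathrm{OPT}_{\rm tree}$.*

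*Proof.* Draw the dendrogram of $U$ with its leaves at height $0$ and the common ancestor of $u,v$ at height $U(uv)/2$. Move each point $v$ up to height $f_r(v)/2$. By feasibility it stays on its own leaf edge. The resulting distances are $T(uv)=U(uv)-\frac12(f_r(u)+f_r(v))$, which proves the first statement.

For the second, take an optimal tree and root it at $r$. Reassign every $v$ whose distance from $r$ is wrong to a new leaf, joined to $r$ by an edge of length $D(rv)$. Each such $v$ creates at most $n-1$ errors, and their expected number is $2\,\mathrm{OPT}_{\rm tree}/n$. So the new tree $T$ has at most $3\,\mathrm{OPT}_{\rm tree}$ errors in expectation.

Every $v$ now has depth $D(rv)$. Hence
$$T(uv)+\tfrac12\big(f_r(u)+f_r(v)\big)=2\big(M-\mathrm{depth}(\mathrm{lca}(u,v))\big).$$
The right side is a feasible real-valued ultrametric. It disagrees with $D_r$ exactly where $T$ disagrees with $D$, and rounding it up adds no errors. ∎

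*Proof of Theorem 2.* Before the stream, choose $O(\log n)$ independent uniform pivots. For each pivot $r$, maintain its full row of $D$ and its own $O(\log n)$ copies of the sketch of $D$.

After the stream, the row of $r$ determines $f_r$ and every entry of $D_r-D$. Feed these entries to the copies as further updates. They become sketches of $D_r$, and we apply Theorem 16.

By Lemma 17 and Markov's inequality, each pivot satisfies $\mathrm{OPT}_r\le3.001\cdot\mathrm{OPT}_{\rm tree}$ with probability at least $1/3001$. So w.h.p. some pivot does. Take the solution with the smallest estimated error and convert it by Lemma 17. Its approximation factor is at most $(1+o(1))\cdot3.001\cdot1.969<5.91$. ∎

*Proof of Corollary 3.* When $D$ is stored, take $p=1$ and let every vertex be known. Then Lemma 7 and Claim 8 hold with certainty, and the rest of the ultrametric algorithm is deterministic. For tree metrics, try all $n$ pivots. ∎
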